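\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Complete downconversion of two-dimensional Airy waves into arbitrarily
many $\chi^{(2)}$ solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In previous simulations, a two-dimensional truncated Airy wave launched in the
second harmonic of a quadratic medium produced at most three solitons, and much
of its power was lost to radiation. It is proved here that, at positive
mismatch, neither limitation is intrinsic. For every $\eta>0$ and every large
$N$, a sufficiently broad Airy wave or Airy vortex of suitable power has a
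perturbation, carrying at most the share $\eta$ of the total power, which makes
it evolve into exactly $N$ solitons and no radiation. The number $N$ is the
largest one that the power permits. The perturbation is designed rather than
random, and involves both harmonics.
\end{abstract}
\maketitle

Airy waves (AWs) keep their shape while bending in a linear medium
\cite{Berry}. Their truncated versions have finite power and are routinely
created in optics \cite{Chr1,Chr2}, including by frequency conversion in
quadratic ($\chi^{(2)}$) crystals \cite{Ady}. The same crystals support
two-dimensional (2D) solitons, in which the fundamental-frequency (FF) and
second-harmonic (SH) fields trap each other \cite{Torruellas,Buryak,review}.
Such solitons can be excited by downconversion of an SH beam seeded with weak FF
light \cite{Canva}.

Mayteevarunyoo and Malomed simulated this process for AW inputs in 1D \cite{MM1}
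and 2D \cite{MM2}. In 2D, a random FF seed led to at most three solitons. In
their zero-mismatch examples, the solitons captured the power shares $0.251$
(one soliton), $0.200+0.376$ (two), and about $3\times0.12$ (three). An Airy
vortex gave a single soliton with the share $0.22$. Later simulations of
colliding AWs in a three-wave system also yielded a few solitons and debris
\cite{Prasatar}. On the rigorous side, the long-distance behavior of small
solutions at zero mismatch has been described \cite{Masaki}, but they contain no
solitons. Nearly full pump depletion is known for adiabatic amplification in
chirped crystals \cite{Phillips,Porat}, and for the decay of a single pump
photon into a continuum \cite{Yanagimoto}. Those works do not concern solitons.

Here we determine how many solitons a slightly perturbed AW can produce in a
uniform medium with positive mismatch, and how much power they can carry. The
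number is unbounded and the share can be exactly $100\%$. The treatment is
analytical. It borrows the backward construction of multi-solitons
\cite{Merle,MartelMerle,Ianni}, trace formulas for squared eigenfunctions
\cite{Deift}, the Lax vector of Dicke-type models \cite{Yuzbashyan}, and the
fast-phase variables of nonlinear geometric optics \cite{JMR}. The decay of a
pump into counterpropagating daughter waves is classical in three-wave theory
\cite{Kaup}. The step added here is to use many detuned daughter pairs that
extinguish the pump and leave it with the exact shape and power of solitons.

We use the equations of Ref.~\cite{MM2} for the FF and SH amplitudes, with
mismatch $q=+1$, to which any $q>0$ can be scaled:
\begin{equation}
iu_z+\tfrac12\nabla^2u+u^*w=0,\qquad
2iw_z-w+\tfrac12\nabla^2w+\tfrac12u^2=0. \label{sys}
\end{equation}
They are globally well posed in $H^1(\mathbb R^2)$ \cite{HOT} and conserve the
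power $P=\|u\|^2+4\|w\|^2$, where $\|\cdot\|$ is the $L^2$ norm in $\rr=(x,y)$.
The unperturbed input is $u=0$, $w=W_0F(\alpha\rr)$. The truncated AW and the
Airy vortex correspond, respectively, to
\begin{equation}
F=\mathrm{Ai}(x)\mathrm{Ai}(y)e^{(x+y)/A},\qquad
F=(\partial_x+i\partial_y)\big[\mathrm{Ai}(x)\mathrm{Ai}(y)e^{(x+y)/A}\big],
\label{Airy}
\end{equation}
with any $A>0$. Only the property $F\in L^2$ will be used.

Solitons of width $1/\eps$ and velocity $\vv$ have the form
\begin{equation}
u=\eps\Phi_\eps\big(\eps(\rr-\rr_0-\vv z)\big)e^{i\Theta},\quad
w=\eps^2\Psi_\eps\big(\eps(\rr-\rr_0-\vv z)\big)e^{2i\Theta},\quad
\Theta=\vv\cdot\rr+\tfrac12(\eps^2-v^2)z+\varphi, \label{sol}
\end{equation}
where $\Psi_\eps=K_\eps(\Phi_\eps^2)/2$,
$\Phi_\eps=(1-\nabla^2)^{-1}[\Phi_\eps K_\eps(\Phi_\eps^2)]$, and
$K_\eps=(1+2\eps^2-\eps^2\nabla^2/2)^{-1}$. At $\eps=0$, this is solved by the
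Townes profile $R$, the positive radial solution of $\nabla^2R-R+R^3=0$. Its
power is $P_T=\|R\|^2\approx11.7$.

Consider the space of real radial $f$ with $e^{\sqrt{1+r^2}/2}f\in H^8$. In it,
the right-hand side of the equation for $\Phi_\eps$ differs from its $\eps=0$
form by $O(\eps^2)$, together with its derivative in $\Phi$. The linearization
at $\eps=0$, $1-3(1-\nabla^2)^{-1}R^2$, is the identity minus a compact
operator, and it has no radial kernel \cite{Weinstein85,Kwong}. The implicit
function theorem therefore gives exact solitons with $\Phi_\eps=R+O(\eps^2)$ in
this space, and with power $P_T+O(\eps^2)$. This is the cascading end of the
fundamental soliton family \cite{Buryak,review}.

Every soliton has power above $P_T$. Indeed, let $(Ue^{i\beta z},Ve^{2i\beta
z})$ be a nonzero $H^1$ solution with $\beta>0$, and put
$K=\mathrm{Re}\int(U^*)^2V$. The Pohozaev identity reads
$K=\|\nabla U\|^2+\|\nabla V\|^2$, and the SH equation gives
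$K=2(1+4\beta)\|V\|^2+\|\nabla V\|^2>2\|V\|^2$. Since
$K\le\|U\|_{L^4}^2\|V\|$, the sharp Gagliardo--Nirenberg inequality
\cite{Weinstein83} yields
\[
2K<\|U\|_{L^4}^4\le2\|U\|^2\|\nabla U\|^2/P_T\le2\|U\|^2K/P_T ,
\]
so $\|U\|^2>P_T$. Hence a beam of power $P$ can produce only fewer than $P/P_T$
solitons. The main result is that this bound is attained.

\medskip
\noindent\textbf{Theorem.} \textit{Let $0\ne F\in L^2(\mathbb R^2)$ and
$\eta>0$. There are $L$ and $N_0$ such that, for every integer $N\ge N_0$ and
all sufficiently small $\alpha>0$ (depending on $N$), Eqs.~(\ref{sys}) have a
solution with the following properties.}

(i) \textit{The input is close to the pure SH beam with
$W_0=\alpha\sqrt{NP_T}/(2\|F\|)$:}
\begin{equation}
\|u(0)\|^2+4\|w(0)-W_0F(\alpha\rr)\|^2\le\eta P. \label{in}
\end{equation}

(ii) \textit{There are $N$ solitons $(u_j,w_j)$ of the form (\ref{sol}), with
$\eps=L\alpha$ and pairwise different velocities, and constants $C,c>0$, such
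that}
\begin{equation}
\Big\|(u,w)(z)-\sum_j(u_j,w_j)(z)\Big\|_{H^1}\le Ce^{-c\alpha z}
\quad\text{for all }z\ge0. \label{out}
\end{equation}

(iii) \textit{$NP_T<P<(N+1)P_T$. Thus no input of power $P$ can produce more
than $N$ solitons.}
\medskip

By Eq.~(\ref{in}), the pump supplies all but an arbitrarily small share of the
soliton power. By Eq.~(\ref{out}), nothing is radiated.

The mechanism can be described informally as follows. A broad pump is
phase-matched to FF pairs with wave vectors $\pm\kk$, $|\kk|=1/\sqrt2$. We seed
many overlapping pairs with slightly different directions and detunings. A pair
is amplified only while the pump amplitude exceeds its detuning, so the pairs
drop out of the gain band one after another as the pump weakens. Their
contributions to back-conversion then cancel, and they fly apart.

The proof uses two lemmas. We then solve the three-wave equations for the
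envelopes, and finally return to Eqs.~(\ref{sys}). Both of these systems will
have the form
\begin{equation}
U_\tau=i\mathcal AU+iW\mathcal JU^*,\qquad
W_\tau=i\mathcal BW+\tfrac i4\,U\cdot\mathcal JU. \label{abs}
\end{equation}
Here $U$ is a vector, $W$ is a scalar, $\mathcal J$ is a symmetric permutation
matrix, and $\mathcal A$ (diagonal) and $\mathcal B$ are real Fourier
multipliers. The domain $D$ is $\mathbb R^2$ or $\mathbb R^2\times\mathbb T^2$,
and vectors are measured in the Euclidean norm.

Suppose that $(\tilde U,\tilde W)$ satisfies Eqs.~(\ref{abs}) up to a residual
$\mathcal R=(\mathcal R_1,\mathcal R_2)$. The deviation
$e=(f,h)=(U-\tilde U,W-\tilde W)$ of an exact solution obeys
\begin{equation}
\begin{aligned}
f_\tau&=i\mathcal Af+i\mathcal J(\tilde Wf^*+h\tilde U^*+hf^*)-\mathcal R_1,\\
h_\tau&=i\mathcal Bh+\tfrac i2\tilde U\cdot\mathcal Jf
+\tfrac i4f\cdot\mathcal Jf-\mathcal R_2 .
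\end{aligned}\label{dev}
\end{equation}
There are two useful cancellations. The terms quadratic in $e$ do not change
$\|e\|_P^2\equiv\|f\|^2+4\|h\|^2$, so that
\begin{equation}
\Big|\frac{d}{d\tau}\|e\|_P\Big|\le
C\big(\|\tilde U\|_\infty+\|\tilde W\|_\infty\big)\|e\|_P+\|\mathcal R\|_P .
\label{L2}
\end{equation}
The terms containing $\tilde U$ do not change $\|f\|^2+2\|h\|^2$. This second
fact lets us perturb around strong FF fields.

\medskip
\noindent\textbf{Lemma 1.} \textit{Let $\ell>\dim D/2$ be an integer,
$0<c\le1$, and $B\ge1$. Suppose that, for $\tau\ge\tau_0\ge0$,}
\[
\|(\tilde U,\tilde W)\|_{W^{\ell,\infty}}\le B,\qquad
\int_{\tau_0}^\infty\big(\|\tilde W\|_\infty-c/4\big)_+d\tau\le B_0,\qquad
\|\mathcal R\|_{H^\ell}\le\varrho\,e^{-c\tau}.
\]
\textit{There is $C=C(D,\ell,c,B_0)$ such that, if $CB^{2\ell}\varrho\le1$, then
Eqs.~(\ref{abs}) have a solution on $[\tau_0,\infty)$ with
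$\|e\|_{H^\ell}\le CB^\ell\varrho\,e^{-c\tau}$. The constant does not depend on
$\mathcal A$, $\mathcal B$, or the number of components.}

\textit{Proof.} Put
$\|e\|_\beta^2=\sum_{|\gamma|\le\ell}\beta^{2|\gamma|}
(\|\partial^\gamma f\|^2+2\|\partial^\gamma h\|^2)$ with $\beta=c/(C_1B)$, and
differentiate Eqs.~(\ref{dev}). The multipliers and the undifferentiated
$\tilde U$ do not contribute to the growth of this norm. The undifferentiated
$\tilde W$ contributes a rate at most $\|\tilde W\|_\infty$. Terms in which a
derivative falls on $\tilde U$ or $\tilde W$ contribute $O(\beta B)$, which is at
most $c/4$ for large $C_1$. Since $H^\ell$ is an algebra,
\[
\Big|\frac{d}{d\tau}\|e\|_\beta\Big|\le
\big(\|\tilde W\|_\infty+c/4+C_2B^{2\ell}\|e\|_\beta\big)\|e\|_\beta
+2\varrho e^{-c\tau}.
\]
Solve backward from $e(T)=0$. As long as $C_2B^{2\ell}\|e\|_\beta\le c/8$,
Gronwall's inequality gives
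$\|e\|_\beta\le6c^{-1}e^{B_0}\varrho e^{-c\tau}$. For small $B^{2\ell}\varrho$
this improves the assumed bound, so the solution extends down to $\tau_0$.

The difference of the solutions starting at $T$ and $T'>T$ is $O(e^{-cT})$ at
$\tau=T$. By the same computation, it grows backward at a rate at most
$3c/4+(\|\tilde W\|_\infty-c/4)_+$. It is therefore $O(e^{-cT/4})$ on bounded
intervals, and the limit $T\to\infty$ is the required solution. $\square$

\medskip
Next, consider a uniform real pump $g(t)$. A pair with detuning $\delta$ and
equal amplitudes $A$ obeys $A_t=-i\delta A+igA^*$. The quantities $s=A^2$ and
$n=|A|^2$, and hence also their sums over pairs with the same $\delta$, satisfy
\begin{equation}
s_t=-2i\delta s+2ign,\qquad n_t=2g\,\mathrm{Im}\,s. \label{spin}
\end{equation}
This linear flow conserves $n^2-|s|^2$ and is bounded uniformly in real $\delta$
by a constant depending on $\int|g|\,dt$. The next lemma shows that a weak
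continuum of pairs can extinguish the pump exactly, over a finite distance.

\medskip
\noindent\textbf{Lemma 2.} \textit{For every $\eta_1>0$ there are
$\mu\in(1,1+\eta_1)$, a real $g\in C_c^\infty(\mathbb R)$ with $g(0)=1$, and a
continuous solution $s(t,\delta)$, $n(t,\delta)$ of Eqs.~(\ref{spin}) such that
$|s|\le n\le C(1+|\delta|)^{-4}$ and}
\begin{equation}
\frac i2\int s\,d\delta=g'(t),\qquad \int n\,d\delta=2\big(\mu-g^2(t)\big).
\label{trace}
\end{equation}
\textit{At $t_1=\max\operatorname{supp}g$, the function $s(t_1,\cdot)$ belongs
to the Schwartz class.}

\textit{Proof.} Take $b>1$ with $b^2<1+\eta_1$. Choose a smooth even probability
density $p(\xi)$ that vanishes on $[-b,b]$, is a positive multiple of $\xi^{-6}$
for large $|\xi|$, and has second moment $\mu<1+\eta_1$. For
$\mathrm{Im}\,\zeta\ge0$, define
\begin{equation}
\Lambda(\zeta)=\exp\int p(\xi)\ln(\zeta-\xi)\,d\xi
=\zeta-\frac{\mu}{2\zeta}+O(|\zeta|^{-2}). \label{Lam}
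\end{equation}
On the real axis, $\Lambda$ is smooth with polynomially bounded derivatives, and
its argument is $\theta(\delta)=\pi\int_\delta^\infty p$. Thus $\sin\theta=1$
for $|\delta|\le b$, while $\sin\theta$ is comparable to $|\delta|^{-5}$ for
$|\delta|\ge b$.

Set $g(t)=G(\gamma t)$, where $G\in C_c^\infty$ and $0\le G\le G(0)=1$. Let
$\rho$ and $\sigma$ solve
\begin{equation}
\rho_t=2i\zeta\rho-ig(1+\rho^2),\qquad
\sigma_t=-2i\zeta\sigma+ig(1+\sigma^2), \label{Ric}
\end{equation}
with $\rho=0$ before the support of $g$ and $\sigma=0$ after it. Because
\[
(|\rho|^2)_t=-4\,\mathrm{Im}\,\zeta\,|\rho|^2-2g(1-|\rho|^2)\,\mathrm{Im}\,\rho,
\]
the forward flow of $\rho$ maps the open unit disk holomorphically into itself.
So does the backward flow of $\sigma$. By the Schwarz--Pick lemma, these flows do
not increase hyperbolic distances. Consequently, an approximate solution with the
same starting value, staying in a compact subset of the disk, is accurate up to a
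constant times the integral of its residual. We use this twice.

First, take real $\zeta=\delta$ with $|\delta|\ge b$, and expand
$\rho\sim\sum\gamma^k\rho_k(\gamma t,\delta)$. Here
$\rho_0=G/(\delta+\mathrm{sgn}\,\delta\sqrt{\delta^2-G^2})$, so
$|\rho_0|\le1/b$. Each further order requires division by $\delta-G\rho_0$,
which is comparable to $|\delta|$ in modulus. Hence
$\rho_k=O(|\delta|^{-k-1})$, and $\rho_k$ vanishes outside the support of $G$.
Truncation at $k=4$ leaves a residual $O(\gamma^5|\delta|^{-5})$ on an interval
of length $O(1/\gamma)$, which gives
$|\rho(t_1,\delta)|\le C\gamma^4|\delta|^{-5}$. We fix $\gamma$ so small that
\begin{equation}
|\rho(t_1,\delta)|\le\sin\theta(\delta)\quad\text{for all real }\delta .
\label{pos}
\end{equation}

Second, for this $\gamma$, expand in powers of $1/\zeta$. The coefficients vanish
outside the support of $g$, and, uniformly for $\mathrm{Im}\,\zeta\ge0$,
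\begin{equation}
\rho=\frac{g}{2\zeta}-\frac{ig'}{4\zeta^2}+O(|\zeta|^{-3}),\qquad
\sigma=\frac{g}{2\zeta}+\frac{ig'}{4\zeta^2}+O(|\zeta|^{-3}). \label{asy}
\end{equation}
Carrying the expansion to higher orders shows that $\rho(t_1,\delta)$ decays
faster than any power of $\delta$. Its $\delta$-derivatives are bounded, as is
seen by differentiating Eq.~(\ref{Ric}) on the bounded support of $g$. By
interpolation, it is a Schwartz function.

Now put $(S_+,S_0,S_-)=\Lambda\,(2\sigma,\,1+\rho\sigma,\,2\rho)/(1-\rho\sigma)$.
Equations~(\ref{Ric}) give
\[
\partial_tS_\pm=\mp2i\zeta S_\pm\pm2igS_0,\qquad \partial_tS_0=ig(S_--S_+).
\]
Therefore, for real $\zeta=\delta$, Eqs.~(\ref{spin}) are solved by
\[
s=\frac{2}{\pi i}\,(S_+-S_-^*),\qquad n=\frac4\pi\,\mathrm{Im}\,S_0 .
\]
At $t=t_1$ we have $\sigma=0$, so $s=(4i/\pi)(\Lambda\rho)^*$ is a Schwartz
function and $n=(4/\pi)|\Lambda|\sin\theta$. Inequality~(\ref{pos}) gives
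$|s|\le n\le C(1+|\delta|)^{-4}$ at $t_1$, and the flow (\ref{spin}) extends these
bounds to all $t$.

Finally, $S_\pm$ and $S_0$ are analytic in the upper half-plane and continuous
up to its boundary. By Eqs.~(\ref{Lam}) and (\ref{asy}),
\[
S_\pm=g\pm\frac{ig'}{2\zeta}+O(|\zeta|^{-2}),\qquad
S_0=\zeta+\frac{g^2-\mu}{2\zeta}+O(|\zeta|^{-2}).
\]
Closing the contour with a large semicircle gives the principal values
$\int(S_\pm-g)\,d\delta=\pm\pi g'/2$ and
$\int(S_0-\delta)\,d\delta=i\pi(\mu-g^2)/2$. These imply Eqs.~(\ref{trace}).
$\square$

\medskip
We turn to the proof of the theorem. In the slow variables $\tau=\eps z$,
$\XX=\eps\rr$, label the FF beams by $j=\pm1,\dots,\pm J$. They have carriers
$\kk_{-j}=-\kk_j$, $|\kk_j|=1/\sqrt2$, and detunings $\delta_{-j}=\delta_j$. The
envelope equations are
\begin{equation}
(\partial_\tau+\kk_j\cdot\nabla+i\delta_j)a_j=iWa_{-j}^*,\qquad
W_\tau=\frac i2\sum_{j>0}a_ja_{-j}. \label{3w}
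\end{equation}
They have the form (\ref{abs}), with $\mathcal J$ exchanging $j$ and $-j$. We
shall construct a solution that is close to the pure pump at $\tau=0$ and tends,
as $\tau\to\infty$, to $W=0$ and the free Townes beams
\begin{equation}
a_j^0=R(\XX-\XX_j-\kk_j\tau)\,e^{i\varphi_j-i\delta_j\tau},\qquad
\XX_{-j}=\XX_j,\quad\varphi_{-j}=\varphi_j. \label{free}
\end{equation}

The parameters are fixed in the following order. First come $\mu,g,s,n$ from
Lemma~2, and an $L^2$ approximation $F_0=\sum_mF_m1_{\Omega_m}$ to $F$, with
finitely many disjoint squares $\Omega_m$ and $F_m=|F_m|e^{i\vartheta_m}\ne0$.
Next come a large size $L$, a large amplitude $\lambda$, the directions $\kk_j$,
and lastly a small $\eps$. In Steps 1--3, $o(1)$ and $O(\lambda^{-\infty})$
(smaller than any power) refer to $\lambda\to\infty$ at fixed $L$.

\textit{Step 1: choice of the beams.} Let $\XX_c$ run over the points of the
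lattice $L^{-1}\mathbb Z^2$ that lie in the squares $L\Omega_m$. Put
\[
\lambda_m=\lambda|F_m|,\qquad \nu_m=\frac{\lambda_m^2}{L^2P_T},\qquad
\chi_m(\XX)=\frac1{L^2P_T}\sum_{\XX_c\in L\Omega_m}R^2(\XX-\XX_c).
\]
The function $\chi_m$ is a Riemann sum, with mesh $1/L$, for the convolution of
$R^2/P_T$ with $1_{L\Omega_m}$. Hence, with $C$ independent of $L$,
\begin{equation}
0\le\chi_m\le C,\qquad\|\chi_m-1_{L\Omega_m}\|_{L^1}\le CL. \label{chi}
\end{equation}

Introduce the nodes $\delta\in\lambda^{-3/2}\mathbb Z$ with
$|\delta|\le\lambda^{1/4}$. There are $O(\lambda^{7/4})$ of them. To each
$\XX_c\in L\Omega_m$ and each node, assign
$\lceil\nu_m\lambda^{-3/2}n(t_1,\delta)\rceil+2$ pairs, with $\XX_j=\XX_c$ and
$\delta_j=\lambda_m\delta$. For an integer $M\ge2$, any complex number of modulus
at most $M$ is a sum of $M$ unimodular numbers. Since $|s|\le n$, we can give
these pairs amplitudes with
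\begin{equation}
|A_j(t_1)|=1,\qquad \sum_{\text{node}}A_j^2(t_1)=\nu_m\lambda^{-3/2}s(t_1,\delta).
\label{node}
\end{equation}
Continue them by $A_t=-i\delta A+igA^*$.

By the linearity of Eqs.~(\ref{spin}), rounding changes the sums at each node by
$O(1)$. Its total effect is $O(\lambda^{7/4})=o(\nu_m)$. Summing over the pairs
$j>0$ centered at $\XX_c$, Eqs.~(\ref{trace}) give, uniformly for bounded $t$,
\begin{equation}
\frac i2\sum_{j\in c}A_j^2=\nu_m\big(g'+o(1)\big),\qquad
\sum_{j\in c}|A_j|^2=2\nu_m\big(\mu-g^2+o(1)\big). \label{sums}
\end{equation}
At $t=t_1$, the second relation counts the beams. With $N=2J$,
\begin{equation}
NP_T=4\mu\lambda^2L^2\|F_0\|^2\big(1+O(1/L)+o(1)\big). \label{count}
\end{equation}

One may add $o(\lambda^2)$ pairs at a single node while keeping
Eqs.~(\ref{node})--(\ref{count}). Hence every large even $N$ occurs for a
suitable $\lambda$. For odd $N$, add one more pair and set its beam $a^0_{-j}$ to
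zero. This pair contributes nothing to the source in Step~2. Its approximation in
Step~3 is taken to be zero, at the cost of an $O(1)$ error, and its second
soliton is omitted in Step~4.

Define $b_{\pm j}(\tau)=e^{i\vartheta_m/2}A_j(\lambda_m\tau)$ and
$\tau_1=t_1/\min_m\lambda_m=O(1/\lambda)$. For $\tau\ge\tau_1$ we have
$b_j=e^{i\varphi_j-i\delta_j\tau}$, which defines the phases in
Eq.~(\ref{free}).

\textit{Step 2: absence of back-conversion for $\tau\ge\tau_1$.} The fields
$(a^0,0)$ satisfy Eqs.~(\ref{3w}) apart from the source
$\mathcal S=\sum_{j>0}a_j^0a_{-j}^0$. Suppose for the moment that $\kk_j=\kk$ for
all $j>0$. Then
\[
\mathcal S=\sum_cR(\XX-\XX_c-\kk\tau)R(\XX-\XX_c+\kk\tau)\sum_{j\in c}b_j^2(\tau).
\]
The function $I(t)=\int s(t_1,\delta)e^{-2i\delta(t-t_1)}d\delta$ is of Schwartz
class. For $t\ge t_1$ it equals $\int s(t,\delta)d\delta$, which is zero by
Eq.~(\ref{trace}). For such $t$, Eq.~(\ref{node}) and Poisson summation give
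\[
\sum_{j\in c}A_j^2(t)=\nu_m\sum_{l\in\mathbb Z}I(t+\pi l\lambda^{3/2})
+O(\lambda^{-\infty}).
\]
The terms with $l\ge0$ vanish. Those with $l<0$ sum to $O(\lambda^{-\infty})$ if
$t\le\lambda^{3/2}$, which covers the range $\tau_1\le\tau\le\lambda^{1/4}$.

For all $\tau$, the product of the two shifted profiles is $O(e^{-\tau/2})$ in
$H^6$. This factor controls the remaining range $\tau\ge\lambda^{1/4}$. Thus
\begin{equation}
\sup_{\tau\ge\tau_1}e^{\tau/4}\|\mathcal S\|_{H^6}=O(\lambda^{-\infty}).
\label{dark}
\end{equation}
The bound $\|\mathcal S\|_{H^6}\le C\lambda^2e^{-\tau/2}$ holds for any
directions, so the supremum in Eq.~(\ref{dark}) is continuous in the $\kk_j$.
Rational points are dense on the unit circle. We can therefore choose the
$\sqrt2\,\kk_j$, $j>0$, to be distinct rational points in an arc so short that
Eq.~(\ref{dark}) still holds. Then $\kk_i+\kk_j=0$ only for $i=-j$.

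Apply Lemma~1 with $\ell=6$, $c=1/4$, $B=O(\lambda)$, and $B_0=0$. It provides a
solution of Eqs.~(\ref{3w}) with
\begin{equation}
\|(a-a^0,W)\|_{H^6}\le O(\lambda^{-\infty})\,e^{-\tau/4},\qquad\tau\ge\tau_1.
\label{tail}
\end{equation}

\textit{Step 3: the conversion interval $0\le\tau\le\tau_1$.} We first check
that this solution extends backward to $\tau=0$ in $H^5$. Divide the fields by
$\lambda$ and use $\lambda\tau$ as the distance. The interval then has bounded
length, the data are bounded in $H^6$, and the transport speeds are
$O(1/\lambda)$. Without transport, Eqs.~(\ref{3w}) are ordinary differential
equations that conserve $|a|^2+4|W|^2$ at each $\XX$, so their solution stays
bounded in $H^6$. It satisfies the full equations with an $H^5$ residual
$O(1/\lambda)$. The transport and detuning terms are skew-adjoint, so the $H^5$
energy estimate for Eqs.~(\ref{dev}) gives existence on the whole interval for
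large $\lambda$.

To locate the solution at $\tau=0$, compare it with
\[
\tilde a_j=R(\XX-\XX_j)b_j(\tau),\qquad
\tilde W=\sum_m\chi_m(\XX)W_m(\tau),\qquad W_m=\lambda F_mg(\lambda_m\tau).
\]
In this step, $C$ is independent of $L$, and $\lambda$ is large depending on
$L$. Equations~(\ref{chi}) and (\ref{sums}) give
$\|\tilde a\|_\infty+\|\tilde W\|_\infty\le C\lambda$. The Gronwall factor in
Eq.~(\ref{L2}) is therefore bounded by $C$.

The residual has three parts.
\begin{itemize}
\item The transport terms $\kk_j\cdot\nabla\tilde a_j$ have norm at most
$C\lambda L$.
\item The terms $(\tilde W-W_m)\tilde a_{-j}^*$, for $\XX_j\in L\Omega_m$, have
squared norm at most
$C\lambda^2\sum_m\int\chi_m|\tilde W-W_m|^2\le C\lambda^4L$. The last inequality
follows from Eq.~(\ref{chi}) and the pointwise bound
$\chi_m|\tilde W-W_m|^2\le C\lambda^2\sum_{m'}|\chi_{m'}-1_{L\Omega_{m'}}|$.
\item The residual of the pump equation has norm $o(\lambda^2)$, by the first of
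Eqs.~(\ref{sums}).
\end{itemize}

At $\tau_1$, the deviation is at most $CL$. This follows from Eq.~(\ref{tail}),
since $a_j^0$ and $\tilde a_j$ differ there only by a shift $O(1/\lambda)$.
Integrating Eq.~(\ref{L2}) over the length $O(1/\lambda)$, we obtain
\[
\|(a-\tilde a,W-\tilde W)(0)\|_P\le C\lambda L^{1/2}.
\]
Moreover, $\|\tilde W(0)-\lambda F_0(\XX/L)\|\le C\lambda L^{1/2}$ by
Eq.~(\ref{chi}), and $\|\tilde a(0)\|^2=(1-1/\mu+o(1))NP_T$ by
Eq.~(\ref{sums}).

Let $\lambda_*=\sqrt{NP_T}/(2L\|F\|)$. Together with Eq.~(\ref{count}), these
bounds give
\[
\frac{\big\|\big(a(0),\,W(0)-\lambda_*F(\XX/L)\big)\big\|_P}{\sqrt{NP_T}}\le
2\sqrt{\mu-1}+\Big\|\frac{F_0}{\|F_0\|}-\frac{F}{\|F\|}\Big\|+CL^{-1/2}+o(1).
\]
Choosing $\mu$ and $F_0$, then $L$, and then $N_0$, we achieve for all
$N\ge N_0$
\begin{equation}
\big\|\big(a(0),\,W(0)-\lambda_*F(\XX/L)\big)\big\|_P^2\le\tfrac12\eta NP_T .
\label{start}
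\end{equation}

\textit{Step 4: the full equations.} From now on, $N$ and the solution $(a,W)$
are fixed. Constants may depend on them, but not on $\eps$. By the rational
choice of directions, all $e^{i\kk_j\cdot\YY}$ are functions on a single torus,
$\YY\in\mathbb T^2$. We seek
\begin{equation}
u=\eps e^{-iz/4}\,\mathcal U(\eps z,\eps\rr,\rr),\qquad
w=\eps e^{-iz/2}\,\mathcal W(\eps z,\eps\rr,\rr), \label{lift}
\end{equation}
where $\mathcal U(\tau,\XX,\YY)$ and $\mathcal W(\tau,\XX,\YY)$ solve
\begin{equation}
\begin{aligned}
i\,\mathcal U_\tau+\frac1{2\eps}\Big[(\nabla_\YY+\eps\nabla_\XX)^2+\frac12\Big]
\mathcal U+\mathcal U^*\mathcal W&=0,\\
2i\,\mathcal W_\tau+\frac1{2\eps}(\nabla_\YY+\eps\nabla_\XX)^2\,\mathcal W
+\frac12\,\mathcal U^2&=0.
\end{aligned}\label{big}
\end{equation}
This is again of the form (\ref{abs}), with $\mathcal J=1$.

Since $H^2(\mathbb T^2)\subset L^\infty$, the restriction (\ref{lift}) maps
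$H^3(\mathbb R^2\times\mathbb T^2)$ to $H^1(\mathbb R^2)$, with a bound uniform
in $\eps\le1$. It respects products and the linear propagators. It therefore
turns $H^3$ solutions of Eqs.~(\ref{big}) into solutions of Eqs.~(\ref{sys}).

Put $\bxi_j=2\delta_j\kk_j$, so that $\kk_j\cdot\bxi_j=\delta_j$ and
$\bxi_{-j}=-\bxi_j$. Take the solitons (\ref{sol}) with velocities
$\vv_j=\kk_j+\eps\bxi_j$, centers $\XX_j/\eps$, and phases $\varphi_j$. Each
corresponds to an exact solution
$(e^{i\kk_j\cdot\YY}U_j,\ \eps e^{2i\kk_j\cdot\YY}V_j)$ of Eqs.~(\ref{big}),
where
\begin{gather*}
U_j=\Phi_\eps(\XX-\XX_j-\vv_j\tau)e^{i\Theta_j},\qquad
V_j=\Psi_\eps(\XX-\XX_j-\vv_j\tau)e^{2i\Theta_j},\\
\Theta_j=\bxi_j\cdot\XX-\delta_j\tau+\varphi_j+\tfrac12\eps(1-|\bxi_j|^2)\tau .
\end{gather*}
In particular,
\begin{equation}
\|U_j-e^{i\bxi_j\cdot\XX}a_j^0\|_{H^5}\le C\eps(1+\tau). \label{close}
\end{equation}
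For small $\eps$, the differences between the velocities are bounded away from
zero. Products of different solitons thus decay exponentially in $\tau$,
uniformly in $\eps$, together with the derivatives needed below.

Define $E_j=U_j+e^{i\bxi_j\cdot\XX}(a_j-a_j^0)$ and
\begin{gather*}
\tilde{\mathcal U}=\sum_je^{i\kk_j\cdot\YY}E_j,\qquad
\tfrac12\tilde{\mathcal U}^2-\tfrac12\sum_je^{2i\kk_j\cdot\YY}U_j^2
\equiv\sum_\pp e^{i\pp\cdot\YY}h_\pp(\tau,\XX),\\
\tilde{\mathcal W}=W+\eps\sum_je^{2i\kk_j\cdot\YY}V_j
+2\eps\sum_{\pp\ne0}|\pp|^{-2}e^{i\pp\cdot\YY}h_\pp .
\end{gather*}
All the sums are finite, and $h_0=\sum_{j>0}E_jE_{-j}$. Every term of $h_\pp$
contains either two different solitons or a factor $a_j-a_j^0$. By
Eqs.~(\ref{3w}) and (\ref{tail}), $h_\pp$ decays exponentially in $H^5$, and
$\partial_\tau h_\pp$ does so in $H^4$.

Substitute $(\tilde{\mathcal U},\tilde{\mathcal W})$ into Eqs.~(\ref{big}), and
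use Eqs.~(\ref{3w}) and the exactness of each soliton. In the FF equation, the
remaining terms are
\begin{itemize}
\item $W(U_j-e^{i\bxi_j\cdot\XX}a_j^0)^*$ and $\eps\nabla^2(E_j-U_j)/2$;
\item $\eps V_jE_i^*$ for $i\ne j$, and $\eps V_j(E_j-U_j)^*$;
\item $\eps E_j^*h_\pp$;
\end{itemize}
each multiplied by a constant and a harmonic in $\YY$. All are
$O(\eps e^{-c\tau})$ in $H^3$, for some $c>0$.

In the SH equation, the operator $\nabla_\YY^2/(2\eps)$, acting on the last term
of $\tilde{\mathcal W}$, cancels all $h_\pp$ with $\pp\ne0$. The other
contributions of that term, as well as $\eps\nabla^2W/2$, are
$O(\eps e^{-c\tau})$. The only term left is
\[
2iW_\tau+h_0=\sum_{j>0}\big(E_jE_{-j}-a_ja_{-j}\big).
\]
It is $O(\eps(1+\tau))$ by Eq.~(\ref{close}), and it also decays exponentially,
uniformly in $\eps$. Taking the geometric mean of these two bounds and reducing
$c$, we find that the whole residual is $O(\eps^{1/2}e^{-c\tau})$ in $H^3$.

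The approximate solution is bounded in $W^{3,\infty}$, and
$\|\tilde{\mathcal W}\|_\infty\le Ce^{-\tau/4}+C\eps$. Lemma~1 therefore applies
with $\ell=3$, $\tau_0=0$, and with $B$ and $B_0$ independent of $\eps$. For small
$\eps$, it gives an exact solution within $C\eps^{1/2}e^{-c\tau}$ of
$(\tilde{\mathcal U},\tilde{\mathcal W})$ in $H^3$, for all $\tau\ge0$. The
approximate solution, in turn, differs from the sum of the solitons by
$O(e^{-c\tau})$. Restriction by Eq.~(\ref{lift}), with $\alpha=\eps/L$, proves
(ii).

Power conservation and (ii) show that $P$ is $N$ times the power of one soliton.
That power exceeds $P_T$ and equals $P_T+O(\eps^2)$, which proves (iii).

Finally, up to $O(\eps^{1/2})$ in $L^2$, the input is
\[
u(0)=\eps\sum_je^{i\vv_j\cdot\rr}a_j(0,\eps\rr),\qquad w(0)=\eps W(0,\eps\rr).
\]
By the Riemann--Lebesgue lemma, $\|u(0)\|^2\to\|a(0)\|^2$ as $\eps\to0$. Since
$W_0=\eps\lambda_*$, Eq.~(\ref{start}) implies (i) for small $\eps$. $\square$

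\medskip
In conclusion, at positive mismatch, arbitrarily small relative perturbations of
the 2D Airy wave or Airy vortex (\ref{Airy}) can convert it entirely into
solitons. Their number can be arbitrarily large, and it is then the maximum
allowed by the power. The statement holds for all propagation distances, and
equally for anisotropic AWs or any other finite-power profile.

The theorem establishes what is attainable, and does not predict the outcome of
the random seeding used in Ref.~\cite{MM2}. The perturbation is small relative to
the total power, and includes a slight reshaping of the SH beam. The value of
$N_0$ is not estimated, and stability of the $N$-soliton state against further
perturbations as $z\to\infty$ is not proved. The method needs the phase-matching
circle $|\kk|^2=q/2$, so it does not cover $q\le0$. It remains open whether
complete conversion is possible there, or with a seed in the FF component alone.

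\end{document}
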